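# Arithmetic $\mathcal D$-modules over Laurent series fields: reduction to perfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Caro's formalism of six operations for arithmetic $\mathcal D$-modules relative to $\operatorname{Spec}k[[t]]$. The finiteness it requires is deduced from the theory over perfect fields, by means of a criterion for relative coherence.

**Contents.** 1. Relative coherence. 2. The constant coefficient. 3. Local cohomology and duality. 4. Stable coefficients and the six operations.

## Introduction

Fix a complete discrete valuation ring $\mathcal V$ of characteristic zero whose residue field $k$ is perfect of characteristic $p$, and let $\mathfrak S$ be the $p$-adic formal spectrum of $\mathcal V[[t]]$. For varieties over $k$, Berthelot's arithmetic $\mathcal D$-modules supply coefficients stable under the six operations [Car09, CT12, Car18]. For varieties over $k((t))$, Lazda and Pál [LP16] defined a rigid cohomology with values in the bounded Robba ring. Caro [Car26] recently built the matching theory of $\mathcal D$-modules, in which the operators are relative to $\mathfrak S$ and have overconvergent singularities along $t=0$. His main result is the following (see Section 4 for the terminology).

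**Theorem.** *(a) There is a datum of coefficients $\mathfrak K$ over $\mathfrak S$ which contains the constant coefficient and the isocrystals on smooth closed subschemes. It is local, and stable under dévissage, direct summands, cohomology, local cohomological functors, extraordinary pullbacks, pushforwards with proper support, tensor products, duality, base change and special descent of the base.*

*(b) It attaches to every realizable pair, and to every realizable variety (for instance a quasi-projective one), a triangulated category with a t-structure, independent of the embedding. These categories carry the six operations.*

Two neighbouring theories are not used here. The absolute one, with operators relative to $\mathcal V$, is developed in [Car21, Liu26]. Qin [Qin26] constructs six functors on large categories of solid modules, and recovers finiteness of the cohomology of varieties over $\mathbb F_q((t))$.

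The difficulty is to show that the constant coefficient stays coherent under the operations. In [Car26] this rests on semistable alterations over $k[[t]]$, which require noncommutative weak completions, Frobenius descent, a Kashiwara theorem for weakly closed immersions of log schemes, and a comparison with isocrystals on adic spaces. We need none of these, and do not reprove them. By Néron desingularization, the situation comes locally from a smooth family of finite type over $\mathbb F_p$. The theory over perfect fields, which does use alterations over a field, applies both to the total space and to the geometric generic fibre. We show that these two facts together give coherence over the relative operators.

Section 1 proves this criterion (Theorem 1.5). When there are no relative derivations, it is essentially Berthelot's characterization of overconvergent isocrystals [Car25, 11.2.1.12], and the nilpotence argument in its proof is his idea. Section 2 applies it to the constant coefficient, including the semistable case of [Car26]. Sections 3 and 4 are formal and adapt Caro's constructions [Car04, Car18, Car19]. We obtain $\mathfrak K$ in two steps rather than by an infinite iteration, and do not compare it with the data constructed in [Car26]. Part (b) is proved for every stable datum.

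### Notation

A *base* $\mathfrak T$ is a $p$-adic formal scheme of one of two kinds: $\operatorname{Spf}\mathcal W[[u]]$, or a *geometric point* $\operatorname{Spf}\mathcal W$. In both cases $\mathcal W$ is a complete discrete valuation ring of mixed characteristic with perfect residue field. A morphism between bases of the first kind is local and injective modulo uniformizers. A morphism from a geometric point must make $u$ invertible.

The letters $\mathfrak X,\mathfrak Y,\mathfrak P,\mathfrak Q$ denote separated quasi-compact smooth formal schemes over a base, and $X,\dots$ their reductions. We write $d_X$ for the relative dimension, $X_s=V(u)$ (empty over a geometric point) and $X_\eta=X\setminus X_s$. Put
$$\widetilde{\mathcal O}=\mathcal O_{\mathfrak X}({}^\dagger X_s)_{\mathbb Q},\qquad \widetilde{\mathcal D}=\mathcal D^\dagger_{\mathfrak X/\mathfrak T}({}^\dagger X_s)_{\mathbb Q},\qquad \mathrm{Qc}(\mathfrak X)=\underrightarrow{LD}^{\rm b}_{\mathbb Q,\rm qc}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak X/\mathfrak T}(X_s)).$$
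On $\mathrm{Qc}(\mathfrak X)$, the symbol $\otimes$ is the completed derived tensor product shifted by $[-d_X]$. Its unit is $\mathbf 1=\widetilde{\mathcal O}[d_X]$. We write $E\boxtimes F=p_1^!E\otimes p_2^!F$, and $\mathbb D$ for the $\widetilde{\mathcal D}$-linear dual.

We use the following foundations, which are not specific to our bases. See [Ber96, Ber02] and, for a general base, [Car25, Chapters 8–9].

* **(F1)** Coherence is a local condition. The coherent objects form a thick subcategory of $\mathrm{Qc}(\mathfrak X)$ equivalent to $D^{\rm b}_{\rm coh}(\widetilde{\mathcal D})$. On an affine, coherent modules correspond to finitely presented modules over the global sections.
* **(F2)** The functors $f^!$ and $f_+$ respect composition, and $f^!$ respects $\otimes$. One has $f_+(E\otimes f^!G)=f_+E\otimes G$ and $(f\times1)_+(E\boxtimes F)=f_+E\boxtimes F$. All these functors commute with change of base. Coherence is preserved by $\boxtimes$, change of base and proper pushforward.
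* **(F3)** For a divisor $Z$ one has $({}^\dagger Z)E=({}^\dagger Z)\mathbf 1\otimes E$ and $({}^\dagger Z)({}^\dagger Z')=({}^\dagger(Z\cup Z'))$. Localization commutes with $f^!$ and change of base, being zero on any component mapped into $Z$. On a coherent $E$ it is extension of scalars to $\widetilde{\mathcal D}({}^\dagger Z)$, and $({}^\dagger Z)E$ is coherent as soon as its cohomology sheaves are $\widetilde{\mathcal D}$-coherent [Car25, 9.1.6.3].
* **(F4)** For a closed immersion $\iota$ of smooth formal schemes, $\iota_+$ and $\iota^!$ are inverse t-exact equivalences between coherent complexes on the source and coherent complexes supported on it [Car16b, Appendix A], [Car25, 9.3.5.13].

A *word* is a finite composite of functors $\mathbb D$ and $({}^\dagger Z)$. It is *coherent on $E$* if all the successive complexes are coherent. We use three theorems over a geometric point, and only there.

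* **(C1)** Every word is coherent on $\mathcal O_{\mathfrak X,\mathbb Q}$ [Car09, §7]. The ramified case follows from the unramified one by change of base.
* **(C2)** Let $M$ be a coherent module such that all $({}^\dagger Z)M'$ are coherent, for every base change $M'$ of $M$. Then $M$ is *holonomic*: $\mathbb DM$ is a module [Car16a, 3.3.5].
* **(C3)** For $f$ proper and smooth, $f_+$ is left adjoint to $f^!$ on coherent complexes [Vir04, IV.4].

By (C1) and (C2), a word applied to $\mathcal O_{\mathfrak X,\mathbb Q}$ gives a holonomic module.

## 1. Relative coherence

### 1.1. Rings of operators

Let $A$ be a noetherian, $p$-torsion-free, $p$-adically complete commutative ring. For a derivation $\xi$ put $\xi^{[j]}=\xi^j/j!$ and $\xi^{\langle j\rangle_m}=\lfloor j/p^m\rfloor!\,\xi^{[j]}$. For use in Proposition 2.4 only, we also allow *logarithmic* derivations, for which $\xi^{[j]}=\binom\xi j$.

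Fix commuting derivations $\partial_1,\dots,\partial_d,\delta_1,\dots,\delta_e$ whose $\xi^{[j]}$ preserve $A$. The monomials $\delta^{\langle j\rangle_l}$, $j\in\mathbb N^e$, form a basis of a Hopf $\mathbb Z_p$-subalgebra $H_l(\delta)$ of the polynomial ring $\mathbb Q_p[\delta]$. It is generated by the $\delta_i^{[j]}$ with $j\le p^l$ ([Ber96, 2.2], [Mon02, 2.3]). Legendre's formula for $v_p(j!)$ gives two facts.

1. If $p^l\mid N$, then $\xi^{\langle j\rangle_l}\xi^{\langle N\rangle_l}$ is a unit times $\xi^{\langle j+N\rangle_l}$, up to terms of lower order.
2. $\xi^{\langle N\rangle_l}\in p^{\lfloor N/p^{l+1}\rfloor}H_{l+1}(\xi)$.

Fix elements $g_0\mid g_1\mid\cdots$ of $A$ which are nonzerodivisors modulo $p$. Let $A_n$ be the completion of $A[p/g_n^{p^{n+1}}]$, and $A_\infty$ that of $A[g_0^{-1},g_1^{-1},\dots]$. The Taylor homomorphism $\sum_j\xi^{[j]}z^j$ fixes $g_n^{p^{n+1}}$ modulo $(p,z^{p^{n+1}})$. Hence operators of level $\le n$ act on $A_n$, and operators of a given level commute modulo $p^c$ with a suitable power of each $g_n$.

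For $l\le m\le n\le\infty$ with $m$ finite, define completed smash products
$$R^\circ_{m,n}=(A_n\# H_m(\partial))^\wedge,\qquad D^\circ_{l,m,n}=(R^\circ_{m,n}\# H_l(\delta))^\wedge .$$
We drop the circle when $p$ is inverted, and set
$$R=\varinjlim R_{n,n},\quad D=\varinjlim D_{n,n,n},\quad R_\infty=\varinjlim R_{m,\infty},\quad D_\infty=\varinjlim D_{m,m,\infty}.$$
The smash products are noetherian, by the order filtration. Their completions are therefore noetherian and flat over them. Finite modules over the completions are complete, and their submodules are closed [Ber96, 3.2.3]. The transposition $\xi\mapsto-\xi$ exchanges left and right modules.

Part (b) of the next lemma is a variant of [Ber96, 4.3.10].

**Lemma 1.1.** *Fix $l,m$, and let $\Lambda_n$ be either $R_{m,n}$ or $D_{l,m,n}$.*

*(a) Let $M$ be a $\Lambda_n$-module with a finite family of generators $\mu$, and let $x\in M$. If $x\in p^2\Lambda_\infty^\circ\mu$ in $\Lambda_\infty\otimes M$, then $x\in p\Lambda^\circ_{n'}\mu$ in $\Lambda_{n'}\otimes M$ for large $n'$.*

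*(b) The map $\Lambda_n\to\Lambda_\infty$ is flat. The maps $R\to R_\infty$ and $D\to D_\infty$ are faithfully flat.*

*Proof.* The ring $\Lambda_\infty^\circ/p^c$ is a central localization of $\Lambda_n^\circ/p^c$ at powers of the $g_i$. This gives flatness [Ber96, 3.2.4], and shows that the $\Lambda_{n'}$ together have dense image in $\Lambda_\infty$.

For (a), let $\rho$ be a matrix of relations and write $x=z\mu$. By hypothesis $z-y\rho$ has entries in $p^2\Lambda^\circ_\infty$ for some row $y$ over $\Lambda_\infty$. Approximating $y$ and increasing $n$, we may assume that $z$ itself does. Choose $c$ with $p^cz$ integral. The description modulo $p^{c+2}$ gives $g_i^ap^cz=p^{c+2}z'$ with $z'$ over $\Lambda_n^\circ$. For large $n'$ we have $p/g_i^a\in A_{n'}$, and then $z=p(p/g_i^a)z'$.

For faithfulness, suppose a cyclic module, which we may take finitely presented, becomes zero over $R_\infty$ or $D_\infty$. By (a), its generator satisfies $\mu\in p\Lambda^\circ_{n'}\mu$ at some level. Hence $\mu=0$. ∎

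### 1.2. Systems of Banach spaces

The next lemma is a form of Grothendieck's factorization theorem; compare [Car16b, §3].

**Lemma 1.2.** *Let $V_\bullet\to W_\bullet$ be a morphism of inductive sequences of $\mathbb Q_p$-Banach spaces which is bijective on the algebraic limits. For each $i$ there is a continuous map $v_i:W_i\to V_j$, for some $j$, whose composites with the given maps are the transition maps. It commutes with every continuous operator acting compatibly from stage $i$ on.*

*Proof.* The images of the Banach spaces $F_j=V_j\times_{W_j}W_i$ cover $W_i$. By Baire's theorem and the open mapping theorem, some $F_j\to W_i$ is open and surjective. Its kernel is $\ker(V_j\to W_j)$. This Banach space is the union of the closed subspaces killed in the various $V_{j'}$, so it equals one of them. Then $F_j\to V_{j'}$ factors through $W_i$, which gives $v_i$. ∎

Increasing $j$ inductively, one makes the $v_i$ commute with the transition maps. Thus the two systems are isomorphic as ind-objects.

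Consider now a sequence $\Lambda_\bullet$ of noetherian Banach algebras, with commutative Banach subalgebras $C_\bullet$. Call $\Lambda_\bullet\to\widetilde\Lambda_\bullet$ a *change of coefficients* if the $\widetilde\Lambda_i$ are noetherian Banach algebras of the form $\widetilde C_i\widehat\otimes_{C_i}\Lambda_i$. We omit the index for limits.

**Corollary 1.3.** *If a sequence $M_\bullet$ of Banach $\Lambda_\bullet$-modules has a finitely presented limit $M$, then*
$$\widetilde\Lambda\otimes_\Lambda M=\varinjlim\widetilde C_i\widehat\otimes_{C_i}M_i .$$
*In particular, let $\Lambda_\bullet\to\Lambda'_\bullet$ be a morphism, and apply the same change $C_\bullet\to\widetilde C_\bullet$ to both. If a $\Lambda'$-module $M$ is finitely presented over $\Lambda'$ and over $\Lambda$, then $\widetilde\Lambda\otimes_\Lambda M=\widetilde\Lambda'\otimes_{\Lambda'}M$.*

*Proof.* A presentation of $M$ defines finite $\Lambda_i$-modules $P_i$ with maps $P_i\to M_i$, for large $i$. The formula holds for $P_\bullet$, and Lemma 1.2 provides $C_i$-linear inverses. For the second assertion, compute both sides with the sequence given by a presentation over $\Lambda'$. ∎

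### 1.3. The criterion

Let $S=R[\delta_1,\dots,\delta_e]$ be the Ore extension.

**Definition 1.4.** An $S$-module $N$ is *convergent* if, for every $l$, it has the form $R\otimes_{R^\circ_{m,n}}N^\circ$ for some finite $m,n$ and some $R^\circ_{m,n}\#H_l(\delta)$-module $N^\circ$ which is finite over $R^\circ_{m,n}$.

In that case the modules $R^\circ_{m',n'}\otimes N^\circ$ are complete, so extending their scalars to $D^\circ_{l,m',n'}$ does not change them. Passing to the limit gives
$$N\xrightarrow{\ \sim\ }D\otimes_SN.\tag{1}$$

**Theorem 1.5.** *For a finitely presented $D$-module $M$, the following are equivalent.*

*(i) $M_\infty=D_\infty\otimes_DM$ is finitely presented over $R_\infty$.*

*(ii) $M$ is convergent.*

*(iii) $M$ is finitely presented over $R$.*

*Proof.* Clearly (ii) implies (iii), and (iii) implies (i) by Corollary 1.3. Assume (i).

A presentation of $M$ with generators $\mu=(\mu_a)$ defines $D_{l,m,n}$-modules $M_{l,m,n}$ for $l\ge l_0$. Put $M^\circ_{l,m,n}=D^\circ_{l,m,n}\mu$. Choose a finite presentation of $M_\infty$ over $R_\infty$ whose generators $\nu$ include $\mu$, and write $\delta_i\nu=Q_i\nu$ with matrices $Q_i$ over $R_\infty$. After increasing $l_0$, the family $\nu$, its defining relations and these identities all exist in $M_{l_0,l_0,\infty}$.

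Let $P_m$ be the $R_{m,\infty}$-module defined by the second presentation, and $I_{l,m}$ its image in $M_{l,m,\infty}$. Fix $l\geq l_0$. Since $\varinjlim P_m=M_\infty$, we have
$$\varinjlim_m I_{l,m}=M_\infty.\tag{2}$$

1) *Nilpotence.* By fact 2 of 1.1, the elements $x_N=\delta_i^{\langle N\rangle_l}\mu_a$ tend to zero in $M_{l+1,l+1,\infty}$. Apply Lemma 1.2 to $P_m\to M_{m,m,\infty}$. It shows that the images of the $x_N$ in $M_\infty$ come from a sequence tending to zero in a single $P_m$.

Choose $c$ such that $p^c\nu$ lies in $M^\circ_{l_0,l_0,\infty}$. For one large multiple $N$ of $p^l$, and all $i,a$, we get $x_N\in p^{c+2}R^\circ_{m,\infty}\nu$ in $M_\infty$. Now $I_{l,m}$ is stable under the $\delta_i$, so it contains $x_N$. By (2), these finitely many relations hold in $M_{l,m,\infty}$ after increasing $m$, *with $l$ unchanged*. Lemma 1.1(a) then gives
$$\delta_i^{\langle N\rangle_l}\mu_a\in pM^\circ_{l,m,n}\quad\text{for all }i,a,\tag{3}$$
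for all large finite $m,n$. Call such triples $\alpha=(l,m,n)$ *good*. They are cofinal.

2) *Finiteness.* For $\alpha$ good, (3), fact 1 of 1.1 and induction on the order show that $M^\circ_\alpha/p$ is generated over $R^\circ_{m,n}$ by the $\delta^{\langle j\rangle_l}\mu_a$ with all $j_i<N$. By completeness, $M^\circ_\alpha$ is finite over $R^\circ_{m,n}$.

3) *Stabilization.* Put $L_\alpha=R\otimes_{R_{m,n}}M_\alpha$. By 2),
$$R_{m,\infty}\otimes_{R_{m,n}}M_\alpha=A_\infty\widehat\otimes_{A_n}M_\alpha=M_{l,m,\infty}.$$
The submodule $I_{l,m}$ of this finite $R_{m,\infty}$-module is closed. It is also dense, because it contains $\mu$ and is stable under the $\delta_i$. So $P_m\to M_{l,m,\infty}$ is onto.

Extending scalars gives a surjection $M_\infty\to R_\infty\otimes_RL_\alpha$. Its composite with the natural map back to $M_\infty$ is the identity, so that natural map is bijective. By faithful flatness, the transition maps between the $L_\alpha$ are bijective. Their limit is $M$. Hence $M=L_\alpha$ for every good $\alpha$, which proves (ii). ∎

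**Proposition 1.6.** *Suppose the maps $R_{m,\infty}\to R_\infty$ are flat. If $M$ satisfies the conditions of Theorem 1.5, there are isomorphisms of right $R$-modules*
$$\operatorname{Ext}^{i+e}_D(M,D)\cong\operatorname{Ext}^i_R(M,R)\qquad(i\in\mathbb Z).$$

*Proof.* By Lemma 1.1(b), the maps $R_{m,n}\to R$ are flat. Given $l$, write $M=R\otimes M^\circ$ as in Definition 1.4, and resolve $M^\circ$ by finite free $R^\circ_{m,n}\#H_l(\delta)$-modules. These are free over $R^\circ_{m,n}$, and the Hopf algebra $H_l(\delta)$ acts on their $R^\circ_{m,n}$-duals. It therefore acts on the finite module $\operatorname{Ext}^i_{R^\circ_{m,n}}(M^\circ,R^\circ_{m,n})$. By flatness, $N^i=\operatorname{Ext}^i_R(M,R)$ is a convergent right $S$-module. Also $M$ has resolutions by finite free modules over $R$ and over $S$.

The complex $\mathbb R\mathrm{Hom}_S(M,S)$ is the Koszul complex of the $\delta_j$ acting on $\mathbb R\mathrm{Hom}_R(M,S)$. On $\operatorname{Ext}^i_R(M,S)=N^i\otimes_{\mathbb Q_p}\mathbb Q_p[\delta]$ they act by $\delta_j\otimes1+1\otimes\delta_j$. Filtering by the degree in $\delta$, we find that the only Koszul cohomology is $N^i$, in degree $e$. Thus $\operatorname{Ext}_S^{i+e}(M,S)=N^i$.

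Finally, $S\to D$ is flat, being a limit of completions. Apply (1) to $M$ and to $N^i$. ∎

The flatness hypothesis holds when the $\partial_i$ are the coordinate derivations of a smooth formal scheme [Ber96, 3.5.3], and trivially when $d=0$.

## 2. The constant coefficient

### 2.1. Passage to a geometric point

The ring $R$ is unchanged if $(g_n)$ is replaced by a sequence whose vanishing loci modulo $p$ are cofinal with the given ones. Indeed, $g+pb$ is a unit multiple of $g$ in a complete ring containing $p/g^2$. For an affine $\mathfrak X$ with coordinates and $g_n=u$, it is $\Gamma(\mathfrak X,\widetilde{\mathcal D})$.

**Lemma 2.1.** *(a) Change of base is t-exact and conservative on coherent complexes.*

*(b) Coherent complexes are perfect. The product $\boxtimes$ is t-exact on them, and $\mathbb D$ commutes with $\boxtimes$ and change of base.*

*(c) The ring $\widetilde{\mathcal D}({}^\dagger Z)$ is flat over $\widetilde{\mathcal D}$. If a coherent complex $E$ vanishes outside $Z$, then $({}^\dagger Z)E=0$.*

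*Proof.* We work on affines with coordinates. By Lemma 1.1(b), restriction to $\mathfrak X_\eta$ is faithfully flat. So is any extension of the discrete valuation ring $\mathcal W[[u]][1/u]^\wedge$, by [Ber96, 3.2.4] and Nakayama's lemma at each level. This proves (a).

Over a geometric point, $\mathcal D^\dagger_{\mathbb Q}$ has finite Tor-dimension [Ber00, 4.4], and $\boxtimes$ is exact because the completed tensor product of Banach spaces is. Both facts descend by faithful flatness. The commutation maps for $\mathbb D$ are isomorphisms on free modules, hence on perfect complexes.

For (c), apply Lemma 1.1(b) with $g_n=uh$, where $h$ is an equation of $Z$. It reduces both claims to the complement of $X_s\cup Z$. ∎

### 2.2. Models of finite type

Let $\mathfrak X=\operatorname{Spf}\widetilde A$ have étale coordinates $x_1,\dots,x_d$ over $\mathcal W[[u]]$, and let $\kappa$ be the residue field of $\mathcal W$. Suppose finitely many principal divisors of $X$ are given.

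Néron's theorem says the following. An extension of discrete valuation rings with ramification index one, and separable extensions of residue and fraction fields, is a filtered union of smooth subalgebras ([Art69, §4], [Sta, 0BJ1]; Néron blow-ups of subalgebras are subalgebras). It applies to $\mathbb F_p[u]_{(u)}\subset\kappa[[u]]$, since $u$ is not a $p$-th power in $\kappa((u))$.

Hence $X$, its coordinates and the divisors descend to a smooth $\mathbb F_p[u]$-subalgebra $B_0\subset\kappa[[u]]$. After localizing, $B_0$ has étale coordinates $y_1=u,y_2,\dots,y_e$ over $\mathbb F_p$. Lift $B_0$ to a complete smooth $\mathbb Z_p$-algebra $B$, lift the inclusion to $B\to\mathcal W[[u]]$ with $y_1\mapsto u$, and lift the model of $X$ to a complete étale $B\{x\}$-algebra $A$. Uniqueness of étale liftings gives $\widetilde A=A\widehat\otimes_B\mathcal W[[u]]$. The equations of the divisors are nonzerodivisors in $A/p$, which is a subring of $\Gamma(X,\mathcal O_X)$.

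We apply Section 1 with $\partial_i=\partial/\partial x_i$ and $\delta_j=\partial/\partial y_j$. Since $B_0$ is countable, we can choose the $g_n$ in $B\setminus pB$, divisible by $y_1$, so that every nonzero element of $B_0$ divides one of them modulo $p$. Then $A_\infty=A\widehat\otimes_BW$, where $W$ is the completion of $B_{(p)}$. Choose a complete extension $\overline W$ of $W$ with uniformizer $p$ and perfect residue field. Three further rings occur:

| Ring | Global sections of | on |
|---|---|---|
| $D^0$ | $\mathcal D^\dagger_{\mathbb Q}$ | $\operatorname{Spf}A$ over $\mathbb Z_p$ |
| $\overline R$ | $\mathcal D^\dagger_{\mathbb Q}$ | $\operatorname{Spf}(A\widehat\otimes_B\overline W)$ over $\overline W$ |
| $\widetilde R$ | $\widetilde{\mathcal D}$ | $\mathfrak X$ over $\mathcal W[[u]]$ |

The image of each $g_n$ in $\kappa[[u]]$ is a unit times a positive power of $u$. So $R\to\widetilde R$ is a change of coefficients, as are $R\to\overline R$ and $D^0\to D$. All three are flat. Indeed, Lemma 1.1(b) reduces this to the flatness of $W\to\mathcal W[[u]][1/u]^\wedge$, of $W\to\overline W$ and of $D^0\to D_\infty$, and we use [Ber96, 3.2.4] as before.

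If $h\in A$ is the equation of one of our divisors, a superscript $h$ denotes the change of coefficients which adjoins $p/h^{p^{n+1}}$ at stage $n$.

**Lemma 2.2.** *Let $F$ be a finitely presented $R^h_\infty$-module. If $\overline F=\overline R^h\otimes F$ is finitely presented over $\overline R$, then $F$ is finitely presented over $R_\infty$.*

*Proof.* A presentation gives $F=\varinjlim F_m$ and $\overline F=\varinjlim\overline W\widehat\otimes_WF_m$. The ring $\overline W$ has an orthonormal basis over $W$ containing $1$. So $\overline W\widehat\otimes_W-$ preserves kernels and has the identity functor as a direct summand.

Let $\nu$ be a finite family in $\overline W\widehat\otimes F_m$ generating $\overline F$ over $\overline R$. By Lemma 1.2, there is an $m'$ such that small elements of $\overline W\widehat\otimes F_m$ map into $p\overline R^\circ_{m'}\nu$. Thus a close approximation to $\nu$ in the uncompleted tensor product still generates. It follows that $\overline F$ is generated by finitely many elements of $F$.

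Let $K_m$ be the kernel of the resulting map $R_{m,\infty}^r\to F_m$. The kernel of $\overline R^r\to\overline F$ is the union of the $\overline RK_m$. It is finitely generated, so it equals one of them. We obtain a complex $R_\infty^{r'}\to R_\infty^r\to F\to0$ whose extension to $\overline W$ is exact. Being a direct summand of that extension, the complex is exact. ∎

### 2.3. Coherence

**Theorem 2.3.** *Over any base, every word is coherent on $\widetilde{\mathcal O}$.*

*Proof.* Over a geometric point this is (C1). Otherwise the question is local, and we take a model as in 2.2 for the divisors occurring in the word $w$.

Let $M^0$ be the module of global sections of $w(\mathcal O_{\mathbb Q})$ on $\operatorname{Spf}A$. It is a finitely presented holonomic $D^0$-module. Put $M=D\otimes_{D^0}M^0$. We prove the following by induction on $w$:

*$M$ is finitely presented over $R$, and $\overline R\otimes_RM$ and $\widetilde R\otimes_RM$ define the results of applying $w$ to the constant coefficient on the corresponding formal schemes.*

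For the empty word, $M=R/\sum R\partial_i$, because $p^m\partial_i^{\langle j\rangle_m}\in H_m(\partial)\partial_i$ for $j>0$.

1) *Applying $\mathbb D$.* The only nonzero $\operatorname{Ext}^i_{D^0}(M^0,D^0)$ has $i=d+e$, and its transpose is the new $M^0$. By flatness and Proposition 1.6, the only nonzero $\operatorname{Ext}^i_R(M,R)$ has $i=d$, and its transpose is the new $M$. It is finitely presented over $R$, and its formation commutes with the flat extensions to $\overline R$ and $\widetilde R$.

2) *Localizing along $h$.* By (C1), $N^0=D^{0,h}\otimes_{D^0}M^0$ is finitely presented over $D^0$. Put $N=D\otimes_{D^0}N^0$. Apply Corollary 1.3 first to $N^0$ and $D^0\to D^{0,h}$, then to $M$ and $R\to D$. We get
$$N=D^h\otimes_DM=R^h\otimes_RM,\qquad D_\infty\otimes_DN=D^h_\infty\otimes_DM=R^h_\infty\otimes_RM.$$
By induction and (C1) over $\overline W$, the module $\overline R^h\otimes_RM$ is finitely presented over $\overline R$. By Lemma 2.2, $N$ satisfies condition (i) of Theorem 1.5. So $N$ is finitely presented over $R$.

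Corollary 1.3 for $N$ and $R\to R^h$ now gives $\widetilde R\otimes_RN=\widetilde R^h\otimes_RM$. The same holds on every affine open of $\mathfrak X$, and for $\overline R$. By (F3), this completes the induction. ∎

The next result of [Car26] is not needed below, but it follows in the same way.

**Proposition 2.4.** *Let $\mathfrak X^\sharp$ be strictly semistable over $\mathfrak S^\sharp$, and let $Z\supset X_s$ be a divisor. Then $\mathcal B^{(\bullet)}_{\mathfrak X}(Z)$ belongs to $\underrightarrow{LM}_{\mathbb Q,\rm coh}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak X^\sharp/\mathfrak S^\sharp}(X_s))$.*

*Proof.* Locally, $\mathfrak X$ is étale over $\mathcal V[[t]]\{T_0,\dots,T_d\}/(T_0\cdots T_r-t)$ and $Z=V(h)$. As in 2.2, it has a model $A$ étale over $B\{T\}/(T_0\cdots T_r-y_1)$. This ring is smooth over $\mathbb Z_p$, with coordinates $T_0,\dots,T_d,y_2,\dots,y_e$.

Put $\theta_i=T_i\,\partial/\partial T_i$. Use the logarithmic derivations $\partial_i=\theta_i-\theta_0$ for $1\le i\le r$ and $\delta_1=\theta_0$, together with the remaining coordinate derivations. Then $\widetilde R$ is the logarithmic ring of the statement. The ring $R_\infty$ is as before, since $T_0,\dots,T_r$ are units in $A_\infty$.

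The ring $D$ is also the one formed with ordinary coordinate derivations. Indeed, $\binom{\theta_i}j=T_i^j(\partial/\partial T_i)^{[j]}$ and $p^{\lceil j/p^{n+1}\rceil}T_i^{-j}\in A_n$. By fact 2 of 1.1, the ordinary operators of level $m$ are therefore bounded in $D_{n,n,n}$ for $n>m$.

By (C1) and Corollary 1.3, $M=\varinjlim A_n^h[1/p]$ is finitely presented over $D$. By (C1) and Lemma 2.2, $M_\infty$ is finitely presented over $R_\infty$. So $M$ is finitely presented over $R$. By Lemma 1.2, the sequence $A_n^h[1/p]$ is ind-isomorphic to the sequence defined by a presentation over $R$. Changing coefficients to the affine opens of $\mathfrak X$ gives the required isomorphism in $\underrightarrow{LM}_{\mathbb Q}$. ∎

## 3. Local cohomology and duality

### 3.1. Local cohomological functors

Given Theorem 2.3, Caro's construction [Car04, 2.2] goes through, as we now check. For a divisor $Z$, let $\gamma_Z$ be the fibre of $\mathbf 1\to({}^\dagger Z)\mathbf 1$. A closed subset $V$ of the regular separated scheme $X$ is an intersection of divisors $Z_i$, where we allow whole components. Put $\gamma_V=\bigotimes\gamma_{Z_i}$, and let $\lambda_V$ be the cone of $\gamma_V\to\mathbf 1$. By (F3) and Theorem 2.3, all tensor products of such objects are coherent.

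If a coherent $E$ vanishes outside $V$, then $\lambda_V\otimes E=0$ by Lemma 2.1(c). Taking for $E$ the object $\gamma_V$ formed with any family of divisors, we see that $\gamma_V$ is independent of the family, and that $\gamma_V\otimes\lambda_V=0$. This last equality gives [BF11, §3]
$$\operatorname{Hom}(\gamma_V\otimes E,\lambda_V\otimes F)=0,\tag{4}$$
so the triangle is canonical.

Clearly $\gamma_V\otimes\gamma_{V'}=\gamma_{V\cap V'}$. If $V\subset V'\cup V''$, then $\gamma_V\otimes\lambda_{V'}$ vanishes outside $V''$, so it is killed by $\lambda_{V''}$. It follows that $\lambda_{V'}\otimes\lambda_{V''}=\lambda_{V'\cup V''}$, and that
$$\Gamma_Y=\gamma_V\otimes\lambda_{V'}\otimes-$$
depends only on $Y=V\setminus V'$. We obtain the localization triangles and, by (F2) and (F3),
$$\Gamma_Y\Gamma_{Y'}=\Gamma_{Y\cap Y'},\qquad f^!\Gamma_Y=\Gamma_{f^{-1}Y}f^!,\qquad\Gamma_Yf_+=f_+\Gamma_{f^{-1}Y}.$$
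For a closed immersion $\iota$ with image $V$, (F4) gives $\gamma_V=\iota_+\iota^!\gamma_V=\iota_+\mathbf 1$. Hence $\iota_+\iota^!=\Gamma_V$ on all quasi-coherent complexes.

### 3.2. Relative duality

Let $f:\mathfrak P'\to\mathfrak P$ be a morphism, and let $E$, $f_+E$, $G$ and $f^!G$ be coherent. Then
$$\operatorname{Hom}(\mathbb Df_+E,G)=\operatorname{Hom}(\mathbb DE,f^!G).\tag{5}$$
Indeed, by biduality and the projection formula for perfect complexes, both sides are the hypercohomology in degree $-d_P$ of
$$(\omega_{\mathfrak P'}\otimes_{\mathcal O}E)\otimes^{\mathbb L}_{\widetilde{\mathcal D}_{\mathfrak P'}}\widetilde{\mathcal D}_{\mathfrak P'\to\mathfrak P}\otimes^{\mathbb L}_{f^{-1}\widetilde{\mathcal D}_{\mathfrak P}}f^{-1}G.$$
This identification is compatible with change of base and with restriction to opens of $\mathfrak P$.

**Proposition 3.1.** *One has $\mathbb Df_+\cong f_+\mathbb D$ on coherent complexes if $f$ is a closed immersion, or a projection $q:\mathfrak Q\times\mathfrak P\to\mathfrak P$ with $\mathfrak Q$ proper.*

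*Proof.* Put $f_!=\mathbb Df_+\mathbb D$. For a closed immersion, (5) and (F4) show that $f_!E$ and $f_+E$ corepresent the same functor on coherent complexes supported in the image.

For $q$, the functor $q_!$ is left adjoint to $q^!$ by (5). By (F2), $q_+q^!G=C\otimes G$, where $C$ is the pushforward of $\mathbf 1_{\mathfrak Q}$ to the base. It is a complex of finite-dimensional vector spaces over the field $\Gamma(\mathfrak T,\widetilde{\mathcal O})$.

Choose a geometric point with algebraically closed residue field. There $C$ splits according to the connected components of $\mathfrak Q$. By (C3), each summand is dual to the de Rham cohomology of its component. So it lies in degrees $\le0$, and its $H^0$ is a line. Choose a linear form on $H^0(C)$ which is nonzero on each of these lines. It defines $\mathrm{tr}:q_+q^!\to\mathrm{id}$, and hence
$$q_+\longrightarrow q_+q^!q_!\longrightarrow q_!.$$
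To see that this is invertible, we may pass to the geometric point by Lemma 2.1(a), and assume $\mathfrak Q$ connected. It suffices to show that $\mathrm{tr}$ is the counit of an adjunction.

Let $\varepsilon$ be the counit given by (C3). For a module $G$, the map $\mathrm{tr}_G$ is the projection of $q_+q^!G$ onto its top cohomology $G$. So $\varepsilon_G=c_G\circ\mathrm{tr}_G$ for an endomorphism $c_G$ which is natural in $G$. By adjunction, $\mathrm{tr}_G=\varepsilon_G\circ q_+(b)$ for some $b$. Taking $\mathcal H^0$, we see that $c_G$ has a right inverse. By naturality it commutes with that inverse, so it is invertible.

Thus $\mathrm{tr}$ induces bijections $\operatorname{Hom}(E,q^!G)\to\operatorname{Hom}(q_+E,G)$ for modules $G$. By dévissage, it does so for all coherent $G$. ∎

### 3.3. Isocrystals

An *isocrystal* on $\mathfrak X$ is a coherent $\widetilde{\mathcal D}$-module which is $\widetilde{\mathcal O}$-coherent. An isocrystal on a smooth closed subscheme is a module which is locally $\iota_+\mathcal L$, where $\iota$ lifts the immersion and $\mathcal L$ is an isocrystal.

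**Lemma 3.2.** *If $\mathcal L$ is an isocrystal and $E$ is coherent, then $\mathcal L\otimes E$ is coherent. Locally, $\mathbb D(\mathcal L\otimes E)$ is a shift of $\mathcal L^\vee\otimes\mathbb DE$, and $\mathcal L^\vee$ is an isocrystal.*

*Proof.* Work on an affine. Apply Section 1 with no $\partial_i$, with the coordinate derivations as the $\delta_j$, and with $g_n=u$ (or $1$ over a geometric point). Then $R$ and $D$ are the global sections of $\widetilde{\mathcal O}$ and $\widetilde{\mathcal D}$.

The module $L=\Gamma(\mathcal L)$ is projective over $R$. This holds on the generic fibre because $L$ has a connection, and it descends by faithful flatness. By Proposition 1.6, $L^\vee$ is an isocrystal.

By the proof of Theorem 1.5, $\mathcal L$ is represented by modules $L_\alpha^\circ$ finite over $A_n$. Transposition [Ber00, 1.3] gives $L^\circ_\alpha\otimes_{A_n}D^\circ_\alpha\cong D^\circ_\alpha\otimes_{A_n}L^\circ_\alpha$. By Lemma 1.2, this system is the coherent object attached to the finite projective module $D\otimes_RL$. So on perfect complexes the completed product with $\mathcal L$ is the ordinary one, and it preserves coherence.

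For $P$ finite projective over $D$, evaluation and coevaluation give $\operatorname{Hom}_D(L\otimes_RP,D)=\operatorname{Hom}_D(P,L^\vee\otimes_RD)$, naturally in $P$. Transposing yields the formula for the dual. ∎

## 4. Stable coefficients and the six operations

### 4.1. Data of coefficients

Fix any category of bases $\operatorname{Spf}\mathcal W[[u]]$ over $\mathfrak S$, possibly with extra structure, such as the category of oriented bases of [Car26]. Adjoin the geometric points and all morphisms from them.

Call a finite morphism $\mathfrak T'\to\mathfrak T$ *special* if every $\mathfrak T_1\to\mathfrak T$ lifts to $\mathfrak T'$ after composition with some finite $\mathfrak T_1'\to\mathfrak T_1$. For geometric points $\mathfrak T_1$ this is automatic. The special morphisms of [Car26] have this property. For the radicial ones, the orientation allows one to adjoin $p$-power roots of the parameter of $\mathfrak T_1$. For the étale ones, take a component of the fibre product.

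A *datum of coefficients* $\mathfrak C$ assigns to every $\mathfrak X$, over every base, a strictly full subcategory $\mathfrak C(\mathfrak X)$ of coherent complexes. It is *local* if membership passes to opens and can be tested on an open covering. It satisfies *special descent* if a coherent $E$ belongs to $\mathfrak C$ whenever $E_{\mathfrak T'}$ does, for some special $\mathfrak T'\to\mathfrak T$. As in [Car18], stability under pushforwards refers to complexes whose support is proper over the target.

**Definition 4.1.** Let $E$ be coherent over $\mathfrak T$. Let $\mathfrak T'\to\mathfrak T$ run over all changes of base, and $\mathfrak Y$ over all smooth formal $\mathfrak T'$-schemes.

* $E\in\mathfrak H$ if every word is coherent on every $E_{\mathfrak T'}\boxtimes\mathbf 1_{\mathfrak Y}$.
* $E\in\mathfrak K$ if $E_{\mathfrak T'}\boxtimes F\in\mathfrak H$ for every $F\in\mathfrak H(\mathfrak Y)$.

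**Proposition 4.2.** *Both data contain $\mathbf 1$, are local and thick, and satisfy special descent. They are stable under base change, $\mathbb D$, $\Gamma_Y$, $f^!$, the functors $\mathcal H^n$, products with isocrystals, and the pushforwards $\iota_+$ and $q_+$ of Proposition 3.1. Moreover, $\mathfrak K$ is stable under $\otimes$.*

*Proof.* 1) *The datum $\mathfrak H$.* It contains $\mathbf 1$ by Theorem 2.3. It is thick, and it is local because divisors extend from open subsets. It is stable under base change and $\boxtimes\mathbf 1$ by definition.

Each operation considered below commutes, up to shift, with $E\mapsto E_{\mathfrak T'}\boxtimes\mathbf 1_{\mathfrak Y}$. So we need only follow its effect on words. For $\mathbb D$ and $({}^\dagger Z)$ there is nothing to prove, and $\Gamma_Y$ follows by dévissage. Words pass through $\iota_+$, $q_+$ and products with isocrystals, by Proposition 3.1 and Lemma 3.2.

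If $\iota$ has image $V$, then $\iota_+\iota^!E=\Gamma_VE\in\mathfrak H$. Divisors of $V$ extend locally to the ambient scheme. So a word applied to $\iota^!E$ is locally $\iota^!$ of a word applied to $\Gamma_VE$, and it is coherent by (F4). Factoring a morphism through its graph then gives stability under every $f^!$.

Let $E\in\mathfrak H$. By Lemma 2.1(c) and (F3), $({}^\dagger Z)\mathcal H^nE=\mathcal H^n({}^\dagger Z)E$ is coherent, and this remains so after any change of base. By (C2) and Lemma 2.1, $\mathcal H^nE$ is holonomic. Hence $\mathbb D\mathcal H^nE=\mathcal H^{-n}\mathbb DE$. The cohomology modules of objects of $\mathfrak H$ thus form a class stable under words, so they lie in $\mathfrak H$.

A finite change of base $\mathfrak T_1'\to\mathfrak T_1$ is finite free, and replaces a module by a finite sum of copies of itself. By (F3), a word which is coherent after such a change was already coherent. With the lifting property of special morphisms, this gives special descent.

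2) *The datum $\mathfrak K$.* It contains $\mathbf 1$, since $\mathfrak H$ is stable under $\boxtimes\mathbf 1$. Taking $F=\mathbf 1_{\mathfrak T}$ shows that $\mathfrak K\subset\mathfrak H$, so all the listed operations take $\mathfrak K$ to coherent complexes. Locality, thickness and base change are inherited from $\mathfrak H$.

Applying $\Gamma_Y$, $f^!$, $\iota_+$, $q_+$ or a product with an isocrystal to $E$ amounts to applying an operation of the same kind to $E\boxtimes F$. This gives stability under these operations. For duality and cohomology, use
$$\mathbb DE\boxtimes F=\mathbb D(E\boxtimes\mathbb DF),\qquad\mathcal H^iE\boxtimes\mathcal H^jF=\mathcal H^i(E\boxtimes\mathcal H^jF),$$
and dévissage in $F$. Special descent follows as in 1), applied to words on $E_{\mathfrak T_1}\boxtimes F$.

Finally, $\mathfrak K$ is stable under $\boxtimes$ by associativity. Pulling back along the diagonal gives $\otimes$. ∎

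**Lemma 4.3.** *Let $f:\mathfrak P'\to\mathfrak P$ be a morphism, and $X'\subset P'$ a closed subscheme such that $X'\to P$ is a closed immersion. Locally on $\mathfrak P$, the functor $f_+$ is a t-exact equivalence between coherent complexes supported in $X'$ and those supported in $f(X')$. It and its inverse preserve $\mathfrak H$ and $\mathfrak K$.*

*Proof.* Restriction to an open neighbourhood of $X'$ is an equivalence on complexes supported in $X'$. So we may assume that $\mathfrak P$ and $\mathfrak P'$ are affine. Choose a closed immersion $\iota:\mathfrak P'\to\widehat{\mathbb A}^N_{\mathfrak P}$ over $\mathfrak P$. Lifting the coordinate functions from $X'$ to $\mathfrak P$ gives a section $\sigma$ of $\widehat{\mathbb A}^N_{\mathfrak P}$ which agrees with $\iota$ on $X'$.

By (F4), $\iota_+E=\sigma_+\sigma^!\iota_+E$ for $E$ supported in $X'$. Hence $f_+E=\sigma^!\iota_+E$, and the inverse functor is $\iota^!\sigma_+$. ∎

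### 4.2. Coefficients over frames

A *frame* $(Y,X,\mathfrak P)$ consists of a closed subscheme $X\subset P$ and an open $Y\subset X_\eta$. A morphism of frames is a compatible triple of morphisms. It is *complete* if $X'\to X$ is proper.

Write $\mathfrak C(Y,\mathfrak P)$ for the objects of $\mathfrak C(\mathfrak P)$ fixed by $\Gamma_Y$, and likewise for $\mathrm{Qc}$. For a morphism $\varphi$ given by $f:\mathfrak P'\to\mathfrak P$, put $\varphi^!=\Gamma_{Y'}f^!$. If $\varphi$ is complete, put $\varphi_+=f_+$. Put $\mathbb D_Y=\Gamma_Y\mathbb D$. The data considered from now on are triangulated and stable under local cohomology and extraordinary pullbacks.

Suppose $\mathfrak C$ is stable under cohomology. Define $\mathfrak C^{\le0}(Y,\mathfrak P)$ and $\mathfrak C^{\ge1}(Y,\mathfrak P)$ by restriction to $\mathfrak U=\mathfrak P\setminus(X\setminus Y)$. This is a t-structure with truncations $\Gamma_Y\tau$. Indeed, a map $E\to F$ from the first class to the second is obtained by applying $\Gamma_Y$ to the induced map $\tau_{\le0}E\to\tau_{\ge1}F$, which is zero.

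Suppose $\mathfrak C$ is stable under $\mathbb D$. Since $\mathbb D$ preserves supports, $\mathbb D_Y^2=\mathrm{id}$ on $\mathfrak C(Y,\mathfrak P)$. For $E\in\mathfrak C(Y,\mathfrak P)$ and $G\in\mathfrak C(\mathfrak P)$, formula (4) gives
$$\operatorname{Hom}(\mathbb DE,G)=\operatorname{Hom}(\mathbb DE,\Gamma_XG)=\operatorname{Hom}(\mathbb DE,\Gamma_YG)=\operatorname{Hom}(\mathbb D_YE,\Gamma_YG).$$
The middle equality holds because $\operatorname{Hom}(\mathbb D\Gamma_{X\setminus Y}G,E[n])=0$ for all $n$. Combining this with (5), we find that whenever $\varphi_+$ preserves $\mathfrak C$,
$$\varphi_!:=\mathbb D_Y\varphi_+\mathbb D_{Y'}\quad\text{is left adjoint to }\varphi^!.\tag{6}$$

**Proposition 4.4 (Independence).** *Let $\varphi$ be a complete morphism of frames which induces an isomorphism $Y'\to Y$, and suppose $\varphi_+$ preserves $\mathfrak H$. Then $\varphi_+$ and $\varphi^!$ are inverse equivalences between $\mathrm{Qc}(Y',\mathfrak P')$ and $\mathrm{Qc}(Y,\mathfrak P)$.*

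*Proof.* We may assume $Y'$ dense in $X'$. Then $Y'=X'\cap f^{-1}(Y)$.

1) Factor $f$ through its graph, and use $\iota_+\iota^!=\Gamma_V$ and (F2). This gives
$$f^!f_+E=p_{2+}\Gamma_{P'\times_PP'}\,p_1^!E,$$
where $p_1,p_2$ are the projections of $\mathfrak P'\times\mathfrak P'$. For $E\in\mathrm{Qc}(Y',\mathfrak P')$ we obtain $\varphi^!\varphi_+E=p_{2+}\Gamma_{Y'\times_PY'}\,p_1^!E$. Now $Y'\times_PY'$ is the diagonal of $Y'$, so the result is the same as for $f=\mathrm{id}$. Thus $\varphi^!\varphi_+\cong\mathrm{id}$.

2) Let $G\in\mathfrak H(Y,\mathfrak P)$. Over $\mathfrak U$, the map $X'\to P$ is a closed immersion. By Lemma 4.3 and 1), $\varphi^!$ is an equivalence locally on $\mathfrak U$. So the counit $\varphi_!\varphi^!G\to G$ of (6) is invertible on $\mathfrak U$. Its cone is coherent, supported in $X\setminus Y$ and fixed by $\Gamma_Y$, hence zero. Therefore $\varphi^!$ is fully faithful on $\mathfrak H(Y,\mathfrak P)$.

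3) The objects $\varphi_+\Gamma_{Y'}\mathbf 1$ and $\Gamma_Y\mathbf 1$ of $\mathfrak H(Y,\mathfrak P)$ have isomorphic images under $\varphi^!$, by 1). By 2), they are isomorphic. The projection formula gives $\varphi_+\varphi^!G=\varphi_+\Gamma_{Y'}\mathbf 1\otimes G\cong G$ for all $G\in\mathrm{Qc}(Y,\mathfrak P)$. ∎

**Corollary 4.5.** *The data $\mathfrak H$ and $\mathfrak K$ are stable under pushforward with proper support along any morphism $f:\mathfrak P'\to\mathfrak P$.*

*Proof.* We use noetherian induction on a closed subset $X'$, proper over $P$, which supports $E$. If $X'_\eta$ is empty, then $E=0$.

Otherwise, Chow's lemma [Sta, 0200] gives a proper map $X''\to X'$ with two properties: it is an isomorphism over a nonempty open $U\subset X'_\eta$, and $X''$ has a closed immersion into $\mathbb P^N_P$ over $P$. Then $X''$ is also closed in $\mathbb P^N_{P'}$.

By Proposition 4.4 for the projection $q$, we have $\Gamma_UE=q_+E''$ with $E''$ in the datum and supported in $X''$. So $f_+\Gamma_UE=q_+(1\times f)_+E''$ lies in the datum, by Lemma 4.3 and Proposition 4.2. The induction hypothesis applies to $\Gamma_{X'\setminus U}E$, and the localization triangle concludes. ∎

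Proposition 4.2 and Corollary 4.5 prove part (a) of the Theorem. They also show that the last hypothesis of Proposition 4.4 always holds.

### 4.3. The six operations

A pair $(Y,X)$ is *realizable* if it comes from a frame whose $\mathfrak P$ admits an immersion into a proper smooth formal $\mathfrak T$-scheme. A variety $Y$ over $T_\eta$ is *realizable* if it belongs to such a pair with $X$ proper over $T$. Part (b) of the Theorem is the case $\mathfrak C=\mathfrak K$ of the following.

**Theorem 4.6.** *Let $\mathfrak C$ be a triangulated datum stable under local cohomology, extraordinary pullbacks and pushforwards with proper support.*

*(a) The category $\mathfrak C(Y,\mathfrak P)$ depends, up to canonical equivalence, only on the realizable pair $(Y,X)$. If $X$ is proper, it depends only on $Y$.*

*(b) A morphism $\varphi$ of pairs defines $\varphi^!$, and also $\varphi_+$ if it is complete. A morphism of realizable varieties defines both. If $\varphi$ is complete and $Y'\to Y$ is proper, then $\varphi_+$ is left adjoint to $\varphi^!$.*

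*(c) The t-structure, $\otimes$ and $\mathbb D_Y$ are independent of the frame whenever $\mathfrak C$ is stable under cohomology, $\otimes$ and $\mathbb D$ respectively. In the last case, put $\varphi^+=\mathbb D_{Y'}\varphi^!\mathbb D_Y$. For complete $\varphi$, the pairs $(\varphi_!,\varphi^!)$ and $(\varphi^+,\varphi_+)$ are adjoint.*

*Proof.* Two frames for one pair are dominated by the diagonal embedding in $\mathfrak P_1\times\mathfrak P_2$. Two frames for $Y$ with $X$ proper are dominated by the closure of $Y$ in this product. The projections $\pi$ satisfy Proposition 4.4, and $\pi_+$ and $\pi^!$ preserve $\mathfrak C$. The functors $\pi^!$ are transitive, so triple products show that the resulting equivalences are compatible. This proves (a).

A morphism of pairs, or of varieties, extends to frames by means of its graph, or the closure of its graph. Any two extensions are dominated by a third. The functors $\varphi^!$ commute with the equivalences $\pi^!$, and the functors $\varphi_+$ with their inverses $\pi_+$. So both are well defined.

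If $\varphi$ is complete, choose an immersion $\mathfrak P'\to\mathfrak Q$ with $\mathfrak Q$ proper. Then $X'$ is closed in $Q\times P$, so we may take $f$ to be a projection $q$. If moreover $Y'\to Y$ is proper, replacing $X'$ by the closure of $Y'$ gives $Y'=X'\cap q^{-1}(Y)$. By Proposition 3.1, (5) and (4),
$$\operatorname{Hom}(q_+E,G)=\operatorname{Hom}(E,\Gamma_{X'}q^!G)=\operatorname{Hom}(E,\varphi^!G).$$
This proves (b).

For (c), the equivalences $\pi_+$ are t-exact by Lemma 4.3, and the $\pi^!$ commute with $\otimes$. By (6), $\pi_!$ is an inverse of $\pi^!$. Hence $\pi_!\cong\pi_+$, which says that $\pi_+$ commutes with duality. The two adjunctions are (6) and its dual. ∎
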